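\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\hyp}[1]{\ensuremath{\mathbf{(H_{#1})}}}
\DeclareMathOperator{\rank}{rank}

\title{Densities for chaos-driven stochastic differential equations
by finite-dimensional conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
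\maketitle

\begin{abstract}
We give a short proof of the theorem of Loosveldt, Nachit and Nourdin that an
elliptic Young equation driven by a non-degenerate Wiener chaos process has a
density at each positive time. Once all but finitely many Gaussian coordinates
are frozen, the noise is a polynomial with values in a H\"older space. The
ordinary chain rule and Fubini's theorem then suffice. Neither the Malliavin
differentiability of the solution nor the Bouleau--Hirsch criterion is needed.
The same observation yields the Malliavin derivative of the solution. Two
examples show that this derivative exists only locally in general, and that the
independence hypothesis must involve pairs of times.
\end{abstract}

\section{Introduction}

Consider, on a time interval $[0,T]$, the equation
\begin{equation}\label{eq:sde}
X_t=x_0+\int_0^t b(X_s)\,ds+\sum_{\ell=1}^m\int_0^t\sigma_\ell(X_s)\,dF^\ell_s ,
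\end{equation}
with the following data:
\begin{itemize}
\item a starting point $x_0\in\R^d$;
\item vector fields $b,\sigma_1,\dots,\sigma_m$ on $\R^d$, the last $m$ of
which are the columns of a matrix $\sigma$;
\item a process $F=(F^1,\dots,F^m)$ in a Wiener chaos of fixed order $q\ge1$,
with H\"older paths of order greater than $1/2$, so that the integrals are
Young integrals \cite{Young}.
\end{itemize}

Whether $X_t$ has a density was first studied for Gaussian noise. For
fractional Brownian motion with Hurst index above $1/2$, the equation was
solved in \cite{NR}. Nualart and Saussereau \cite{NS} proved that the solution
is a Fr\'echet differentiable function of the driving path, and obtained a
density under ellipticity. H\"ormander's condition is treated in \cite{BaH},
and Gaussian rough paths in \cite{CFV}. For chaoses of higher order, Yang
\cite{Yang} gave a density theorem under a quantitative non-determinism
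condition on the kernels. Loosveldt, Nachit and Nourdin
\cite[Theorem 5.2]{LNN} gave one under qualitative hypotheses
\hyp1--\hyp5, which they verified for Hermite processes. Lechiheb \cite{Le}
has since treated a scalar Hermite-driven model by making its noise additive.
These three papers all conclude with the Bouleau--Hirsch criterion \cite{BH}.

That criterion requires $X_t$ to be Malliavin differentiable, and this is where
most of the work in \cite{LNN} lies. It involves a Taylor formula for multiple
integrals under Cameron--Martin shifts, two different modifications of the
noise, and Sugita's theorem identifying the Kusuoka--Stroock Sobolev spaces
with the usual ones.

Our aim is to show that both the differentiability step and the criterion can
be dropped. Conditionally on all Gaussian coordinates but the first $n$, the
whole path $F$ is a polynomial function of those $n$ coordinates. So $X_t$ is a
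differentiable function on $\R^n$, and it is enough to know that such a
function pulls null sets back to null sets wherever its derivative is onto.
Beyond textbook facts, we use only the deterministic results of \cite{NR,NS},
which are also the starting point of \cite{LNN}.

The ingredients have precedents. Conditioning on a subspace of finite
codimension is the stratification method of Davydov, see \cite{DLS,BM}; it also
underlies the Bouleau--Hirsch criterion. A splitting of the noise along a
single direction appears in \cite[Theorem 3.6 and Lemma 3.7]{LNN}, as one step
towards Sobolev regularity. Our use of the Jacobian in the rank condition
follows \cite{CFV}. Our contribution is to split along $n$ directions at once,
and to observe that this replaces the whole infinite-dimensional argument.

Two statements of \cite{LNN} need to be adjusted, because they are false as
printed.
\begin{itemize}
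\item The independence hypothesis \hyp4 is displayed there at equal times, but
it is interpreted and used for all pairs of times. We adopt the form that is
used. With equal times only, $X_t$ can have an atom
(Proposition \ref{prop:atom}).
\item Theorem 4.1 of \cite{LNN} asserts that $X_t\in(\D^{1,p})^d$ for every
$p$. We prove this for $q=1$, and we prove the local version, with the same
formula for the derivative, for all $q$. For each $q\ge2$, the global version
can fail already for $p=2$ (Proposition \ref{prop:nonint}). This has no effect
on the density theorem.
\end{itemize}

Section \ref{sec:back} fixes the setting and the strategy, and Section
\ref{sec:tools} contains the two lemmas on which the proof rests. Malliavin
differentiability is obtained as a by-product in Section \ref{sec:smooth}. The
main result, Theorem \ref{thm:main}, is proved in Section \ref{sec:density},
which \emph{does not use Section \ref{sec:smooth}}. Section \ref{sec:hermite}
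deals with Hermite processes, and the appendix contains the two
counterexamples.

We write $\|\cdot\|_\gamma$ for the $\gamma$-H\"older norm (supremum plus
seminorm), and $C$, $c$ for positive deterministic constants that may change
from line to line.

\section{Background and strategy}\label{sec:back}

\subsection{Gaussian coordinates and Wiener chaos}

The facts in this subsection can be found in \cite[Chapter 1]{Nu} and
\cite[Chapter 2]{NP}. Let $(\Omega,\mathcal F,\P,\HH)$ be an abstract Wiener
space or, more generally, a complete probability space generated by an
isonormal process over a separable Hilbert space $\HH$. Denote by $I_j$ the
multiple integrals and by $D$ the Malliavin derivative. Fix an orthonormal
basis $(e_i)_{i\ge1}$ of $\HH$; if $\dim\HH<\infty$, the indices $i$ and $n$
below stop at $\dim\HH$. The variables $\xi_i=I_1(e_i)$ are independent
standard Gaussians, and we put $\xi^{(n)}=(\xi_1,\dots,\xi_n)$.

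Let $(h_j)_{j\ge0}$ be the orthonormal Hermite polynomials. For a finitely
supported multi-index $\alpha$, set $h_\alpha(z)=\prod_ih_{\alpha_i}(z_i)$. The
variables $h_\alpha(\xi)$ form an orthonormal basis of $L^2(\Omega)$, those
with $|\alpha|=j$ form an orthonormal basis of the $j$th chaos, and
$\langle Dh_\alpha(\xi),e_i\rangle_\HH=\partial_ih_\alpha(\xi)$. By
hypercontractivity, every $U$ in the $j$th chaos satisfies
\begin{equation}\label{eq:hyper}
\|U\|_{L^p(\Omega)}+\|DU\|_{L^p(\Omega;\HH)}\le C_{j,p}\|U\|_{L^2(\Omega)},
\qquad 2\le p<\infty .
\end{equation}

\subsection{The solution map and the standing conditions}

The noise is $F^\ell_s=I_q(f^\ell_s)$, with $f^\ell_s\in\HH^{\odot q}$. We
always assume the following.
\begin{itemize}
\item[\hyp1] The entries of $b$ and $\sigma$ belong to $\mathcal C^3_b(\R^d)$.
\item[\hyp2] For some $H\in(\frac12,1)$, we have
$\|f^\ell_s-f^\ell_r\|_{\HH^{\otimes q}}\le C|s-r|^H$ for all $\ell$ and all
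$r,s\in[0,T]$.
\end{itemize}
Fix $\theta\in(\frac12,H)$, and let $\cE$ be the closure of the smooth paths
$[0,T]\to\R^m$ for $\|\cdot\|_\theta$. This separable Banach space contains
every H\"older path of order greater than $\theta$, and its Borel
$\sigma$-field is generated by the evaluations. By \hyp2, \eqref{eq:hyper} and
Kolmogorov's criterion, we can choose versions of $F$ and of the
$\HH^m$-valued process $DF$ all of whose paths are H\"older of an order greater
than $\theta$. Then $F$ and
\[
D_iF:=\big(\langle DF_s,e_i\rangle_\HH\big)_{s\in[0,T]}
\]
are random elements of $\cE$, and $\|F\|_\theta$ and $\|DF\|_\theta$ have
moments of all orders.

If $y$ is $\gamma$-H\"older with $\gamma>\frac12$, and $w$ is $\theta$-H\"older
with values in a Hilbert space, then $\int y\,dw$ exists as a limit of Riemann
sums and satisfies Young's inequality \cite[Chapter 4]{FH}
\begin{equation}\label{eq:young}
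\Big|\int_r^s y\,dw-y_r(w_s-w_r)\Big|
\le C\,[y]_\gamma[w]_\theta\,(s-r)^{\gamma+\theta},
\end{equation}
where the H\"older seminorms are taken on $[r,s]$. We shall use the following
deterministic result.

\begin{Prop}[{\cite[Theorem 5.1]{NR}, \cite[Proposition 4]{NS}}]\label{prop:NS}
For each $\varphi\in\cE$, equation \eqref{eq:sde} with $\varphi$ in place of
$F$ has a unique $\theta$-H\"older solution $x$. The map $\Psi_t:\cE\to\R^d$,
$\varphi\mapsto x_t$, is Fr\'echet differentiable, and
\[
\Psi_t'(\varphi)[\psi]=\int_0^t\Theta_t(s)\,d\psi_s,
\qquad
\Theta_t(s)=\sigma(x_s)+\int_s^t dA_u\,\Theta_u(s),
\]
where
$A_u=\int_0^ub'(x_r)\,dr+\sum_\ell\int_0^u\sigma_\ell'(x_r)\,d\varphi^\ell_r
\in\R^{d\times d}$.
\end{Prop}

The references allow drivers in a larger space, of regularity
$\theta'\in(\frac12,\theta)$, in which $\cE$ is continuously embedded. Their
solution is $\theta'$-H\"older, hence $\theta$-H\"older by \eqref{eq:young}.

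Let $J$ and $K$ be the $\theta$-H\"older solutions of the linear Young
equations $dJ=dA\,J$ and $dK=-K\,dA$, with $J_0=K_0=\Id$. The product rule
gives $d(KJ)=0$, so $K_s=J_s^{-1}$. By uniqueness for linear equations,
\begin{equation}\label{eq:theta}
\Theta_t(s)=J_tK_s\,\sigma(x_s),\qquad 0\le s\le t .
\end{equation}
In particular, $\Theta_t(s)$ is $\theta$-H\"older in $s$ and has the same rank
as $\sigma(x_s)$.

\begin{Rmk}
We take \hyp1 to include the boundedness of $b$ and $\sigma$. If only their
derivatives are bounded, solutions still exist and are uniformly bounded for
drivers in a ball of $\cE$ \cite{NR}. On that ball one may cut off the
coefficients without changing $\Psi_t$. So Proposition \ref{prop:NS}, Theorem
\ref{thm:diff}(a) and Theorem \ref{thm:main} hold in that case too.
\end{Rmk}

\subsection{Roadmap through finite-dimensional conditioning}

Fix $t\in(0,T]$ for the rest of the paper. The solution of \eqref{eq:sde} is
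$X_t=\Psi_t(F)$. With $\Theta_t$ evaluated at $\varphi=F$, define the
$\HH$-valued Young integrals
\begin{equation}\label{eq:V}
V^k=\sum_{\ell=1}^m\int_0^t\Theta^{k,\ell}_t(s)\,dDF^\ell_s,
\qquad 1\le k\le d .
\end{equation}
We shall write $X_t=g_n(\xi^{(n)})$, where $g_n:\R^n\to\R^d$ is a random
differentiable map independent of $\xi^{(n)}$. The Jacobian matrix of $g_n$ at
$\xi^{(n)}$ will consist of the first $n$ coordinates of $V^1,\dots,V^d$. The
non-degeneracy hypotheses make these $d$ vectors linearly independent, so the
matrix has rank $d$ for large $n$. The problem then becomes one about Lebesgue
measure on $\R^n$.

\section{Finite-dimensional tools}\label{sec:tools}

\subsection{The noise as a path-valued polynomial}

\begin{Lemma}\label{lem:poly}
For each $n\ge1$, there is a random polynomial
\[
P_n(z)=\sum_{\alpha\in\N_0^n,\ |\alpha|\le q}h_\alpha(z)\,G_\alpha,
\qquad z\in\R^n,
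\]
whose coefficients $G_\alpha$ are $\cE$-valued measurable functions of
$(\xi_i)_{i>n}$, such that almost surely
\begin{equation}\label{eq:poly}
F=P_n(\xi^{(n)})\qquad\text{and}\qquad
D_iF=\partial_iP_n(\xi^{(n)}),\quad 1\le i\le n .
\end{equation}
\end{Lemma}

\begin{proof}
Fix $s$. Expand $F_s$ in the Hermite basis of the $q$th chaos, and group the
terms according to the first $n$ entries of the multi-index. This gives the
finite sum
\[
F_s=\sum_{\alpha\in\N_0^n,\ |\alpha|\le q}h_\alpha(\xi^{(n)})\,G_\alpha(s),
\]
where $G_\alpha(s)$ is a function of $(\xi_i)_{i>n}$ with components in the
chaos of order $q-|\alpha|$. By \eqref{eq:hyper}, $D$ may be applied to the
Hermite series term by term. Hence
$D_iF_s=\sum_\alpha\partial_ih_\alpha(\xi^{(n)})G_\alpha(s)$ for $i\le n$. By
orthogonality and \hyp2,
\[
\sum_\alpha\E|G_\alpha(s)-G_\alpha(r)|^2=\E|F_s-F_r|^2\le C|s-r|^{2H}.
\]
So \eqref{eq:hyper} and Kolmogorov's criterion, applied on the $\sigma$-field
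generated by $(\xi_i)_{i>n}$, give a version of each $G_\alpha$ with paths in
$\cE$. Almost surely, \eqref{eq:poly} holds at all rational times, and
therefore at all times by continuity.
\end{proof}

Set $g_n=\Psi_t\circ P_n$. A polynomial $\R^n\to\cE$ is smooth, so by
Proposition \ref{prop:NS} the map $g_n:\R^n\to\R^d$ is everywhere
differentiable. The chain rule and \eqref{eq:poly} give
$\partial_ig_n(\xi^{(n)})=\int_0^t\Theta_t(s)\,dD_iF_s$. Since
$\langle\cdot,e_i\rangle_\HH$ commutes with limits of Riemann sums, we obtain,
almost surely,
\begin{equation}\label{eq:key}
X_t=g_n(\xi^{(n)}),\qquad
g_n'(\xi^{(n)})=M_n:=\big(\langle V^k,e_i\rangle_\HH\big)_{k\le d,\ i\le n}.
\end{equation}
Note that $g_n(z)$ is a continuous function of $(z,(G_\alpha))$. Its derivative
$g_n'(z)$, a limit of difference quotients, is a Borel function of the same
variables.

\subsection{Preimages of null sets}

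The next fact is classical, and we include its proof.

\begin{Lemma}\label{lem:null}
Let $g:\R^n\to\R^d$ be everywhere differentiable, and let $N\subset\R^d$ be a
Borel set of Lebesgue measure zero. Then
$S=\{z:\ g(z)\in N,\ \rank g'(z)=d\}$ has Lebesgue measure zero in $\R^n$.
\end{Lemma}

\begin{proof}
Cover $S$ by the finitely many Borel subsets on which a given $d\times d$ minor
of $g'$ is non-zero. Fixing the other $n-d$ variables and using Fubini's
theorem, we may assume that $n=d$. As $g'$ is invertible on $S$, this set is
the union of the sets
\[
S_j=\{z\in S:\ |g(y)-g(z)|\ge|y-z|/j\ \text{ whenever }|y-z|<1/j\},
\qquad j\ge1 .
\]
If $Q$ is a cube of diameter less than $1/j$, then $g$ is injective on
$S_j\cap Q$, with a $j$-Lipschitz inverse. Thus $S_j\cap Q$ is a Lipschitz
image of a subset of $N$, and so it is null. Countably many such sets
cover $S$.
\end{proof}

\section{Malliavin differentiability of the solution}\label{sec:smooth}

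This section identifies $V^k$ as the Malliavin derivative of $X^k_t$. A reader
interested only in the density may skip it.

Recall that $U\in\D^{1,p}_{\mathrm{loc}}$ if there are events
$\Omega_j\uparrow\Omega$ and variables $U^{(j)}\in\D^{1,p}$ with $U=U^{(j)}$ on
$\Omega_j$. One then sets $DU=DU^{(j)}$ on $\Omega_j$. Because $D$ is local,
this is unambiguous and extends the usual derivative \cite[Section 1.3.5]{Nu}.
We use a standard criterion.

\begin{Lemma}\label{lem:sob}
Let $p\in[2,\infty)$ and $U\in L^p(\Omega)$. Suppose that, for each $i$, $U$
has a version that is a locally Lipschitz function of $\xi_i$ when the other
coordinates are fixed, and let $U_i$ be its derivative in $\xi_i$. If
$(\sum_iU_i^2)^{1/2}\in L^p(\Omega)$, then $U\in\D^{1,p}$ and
$DU=\sum_iU_ie_i$.
\end{Lemma}

By Fubini's theorem, $U_i$ does not depend on the version chosen, up to a null
set.

\begin{proof}
Gaussian integration by parts in $\xi_i$ gives
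\[
\E[U_i\,h_\alpha(\xi)]=\sqrt{\alpha_i+1}\;\E[U\,h_{\alpha+1_i}(\xi)],
\]
where $1_i$ is the $i$th unit multi-index. By Parseval's identity,
$\sum_\alpha|\alpha|\,\E[Uh_\alpha(\xi)]^2=\sum_i\E[U_i^2]<\infty$. This means
that $U\in\D^{1,2}$ \cite[Proposition 1.2.2]{Nu}, and the display says that
$U_i$ and $\langle DU,e_i\rangle_\HH$ have the same Hermite coefficients.
Finally, an element $U$ of $\D^{1,2}$ with $U$ and $\|DU\|_\HH$ in $L^p$
belongs to $\D^{1,p}$ \cite[Proposition 1.5.5]{Nu}.
\end{proof}

\begin{Thm}\label{thm:diff}
Assume \hyp1 and \hyp2. Let $1\le k\le d$ and $p\in[2,\infty)$.
\begin{enumerate}[(a)]
\item We have $X^k_t\in\D^{1,p}_{\mathrm{loc}}$, and $DX^k_t$ is the integral
$V^k$ of \eqref{eq:V}.
\item We have $X^k_t\in\D^{1,p}$ if and only if $\E\|V^k\|_\HH^p<\infty$. This
is always the case when $q=1$.
\end{enumerate}
\end{Thm}

\begin{proof}
We first recall the usual a priori bounds, see \cite{HN}. Let
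$R=1+\|\varphi\|_\theta$, and let $[\,\cdot\,]$ be the $\theta$-H\"older
seminorm on an interval $[r,r+\tau]\subset[0,T]$. Inequality \eqref{eq:young}
gives
\[
[x]+[A]\le CR\,(1+\tau^\theta[x]),\qquad
[J]\le C[A]\,(|J_r|+\tau^\theta[J]),
\]
and the same bound for $K$ as for $J$. If $\tau^\theta\le c/R$ with $c$ small,
it follows that $[x]+[A]\le CR$, that $[J]\le CR|J_r|$, and that $|J|$ at most
doubles on the interval; likewise for $K$. Since $[0,T]$ is covered by
$CR^{1/\theta}$ such intervals, \eqref{eq:theta} yields
\begin{equation}\label{eq:apriori}
|\Psi_t(\varphi)|\le CR^{1/\theta},\qquad
\|\Theta_t\|_\theta\le C\exp(CR^{1/\theta}).
\end{equation}
Thus $X_t$ has moments of all orders, and $\Psi_t$ is Lipschitz on every ball
of $\cE$.

(a) Let $\pi_j$ be the radial retraction of $\cE$ onto the closed ball of
radius $j$, which is $2$-Lipschitz. The function $\Phi=\Psi^k_t\circ\pi_j$ is
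bounded and Lipschitz, with constant $L$, say. Put $U=\Phi(F)$. For every $n$
we have $U=(\Phi\circ P_n)(\xi^{(n)})$, and $\Phi\circ P_n$ is locally
Lipschitz. By Rademacher's theorem and independence, it is almost surely
differentiable at $\xi^{(n)}$, with gradient $(U_1,\dots,U_n)$. For every unit
vector $\lambda\in\R^n$, \eqref{eq:poly} then gives
\[
\Big|\sum_{i\le n}\lambda_iU_i\Big|
\le L\Big\|\sum_{i\le n}\lambda_iD_iF\Big\|_\theta\le L\|DF\|_\theta .
\]
Hence $\sum_iU_i^2\le L^2\|DF\|^2_\theta$, and $U\in\D^{1,p}$ by Lemma
\ref{lem:sob}. On $\Omega_j=\{\|F\|_\theta<j\}$, the functions $\Phi\circ P_n$
and $g_n^k$ agree near $\xi^{(n)}$. So \eqref{eq:key} shows that $U=X^k_t$ and
$DU=V^k$ on $\Omega_j$.

(b) Necessity follows from (a). Sufficiency follows from \eqref{eq:key} and
Lemma \ref{lem:sob}, applied to $U=X^k_t$. If $q=1$, then $F$ is a Gaussian
element of $\cE$. Since $1/\theta<2$, Fernique's theorem and
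\eqref{eq:apriori} show that
$\|V^k\|_\HH\le C\|\Theta_t\|_\theta\|DF\|_\theta$ has moments of all orders.
\end{proof}

\section{Existence of a density for the solution}\label{sec:density}

Here are the ellipticity, independence and non-degeneracy hypotheses
of \cite{LNN}.
\begin{itemize}
\item[\hyp3] The matrix $\sigma(x)$ has rank $d$ for every $x\in\R^d$.
\item[\hyp4] For $\ell\ne\ell'$ and $r,s\in[0,T]$, we have
$\langle DF^\ell_r,DF^{\ell'}_s\rangle_\HH=0$ almost surely.
\item[\hyp5] Let $t\in(0,T]$, and let $(Y_s)_{s\in[0,t]}$ be any $\R^m$-valued
process with $\gamma$-H\"older paths, for some $\gamma>\frac12$. If
\[
\P\Big(\int_0^tY^\ell_s\,dDF^\ell_s=0\ \text{ for all }1\le\ell\le m\Big)>0,
\]
then $\P(Y_s=0)>0$ for some $s\in[0,t]$.
\end{itemize}

\begin{Rmk}\label{rmk:H4}
In \cite{LNN}, the formula in \hyp4 is displayed with $r=s$. The hypothesis is
said there to amount, for Gaussian $F$, to the independence of the component
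processes, and it is used to make integrals against $DF^\ell$ and $DF^{\ell'}$
orthogonal. Both points require the two-time form above. Proposition
\ref{prop:atom} shows that no proof can work with $r=s$ only.
\end{Rmk}

\begin{Thm}\label{thm:main}
Under \hyp1--\hyp5, the random vector $X_t$ has a density on $\R^d$ for every
$t\in(0,T]$.
\end{Thm}

\begin{proof}
\emph{Step 1: $V^1,\dots,V^d$ are almost surely linearly independent.}
Let $\Gamma$ be their Gram matrix, and let $\Omega_0=\{\det\Gamma=0\}$. The
orthogonal projection onto $\ker\Gamma$ equals
$\lim_{j\to\infty}(\Id+j\Gamma)^{-1}$, so it is measurable. On $\Omega_0$, let
$a$ be its first non-zero column; elsewhere, let $a$ be a fixed non-zero vector
of $\R^d$. Set
\[
Y_s=\Theta_t(s)^{\top}a,\qquad W_\ell=\int_0^tY^\ell_s\,dDF^\ell_s .
\]
By \eqref{eq:theta} and \hyp3, the paths of $Y$ are $\theta$-H\"older and never
vanish. On $\Omega_0$, we have $\sum_\ell W_\ell=\sum_ka_kV^k=0$.

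By continuity, outside a single null set the orthogonality in \hyp4 holds for
all $r,s$. The Riemann sums defining $W_\ell$ and $W_{\ell'}$ are then
orthogonal for $\ell\ne\ell'$, and so are their limits. Therefore
$W_1=\dots=W_m=0$ almost surely on $\Omega_0$. Since $Y$ never vanishes, \hyp5
forces $\P(\Omega_0)=0$.

\emph{Step 2: conditioning.}
Let $N\subset\R^d$ be a Borel null set. The vector $\xi^{(n)}$ has a density
and is independent of the coefficients $(G_\alpha)$, which determine $g_n$.
Apply Lemma \ref{lem:null} for each fixed value of these coefficients. By
Fubini's theorem and \eqref{eq:key},
\[
\P(X_t\in N,\ \rank M_n=d)
=\P\big(g_n(\xi^{(n)})\in N,\ \rank g_n'(\xi^{(n)})=d\big)=0
\]
for every $n$. Now $M_nM_n^\top\to\Gamma$ by Parseval's identity, and $\Gamma$
is almost surely invertible by Step 1. So, almost surely, $\rank M_n=d$ for
some $n$. Hence $\P(X_t\in N)=0$.
\end{proof}

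\section{Application: Hermite noise}\label{sec:hermite}

We check that the application in \cite[Section 6]{LNN} is covered. The argument
is a scalar version of the localisation and scaling argument given there.

Let $\HH=L^2(\R;\R^m)$, and let $B^1,\dots,B^m$ be the associated independent
two-sided Brownian motions. For $H\in(\frac12,1)$, the $m$-dimensional Hermite
process of order $q$ has components $Z^\ell_s=I_q^{B^\ell}(L_s)$, where
\[
L_s(x)=c_{H,q}\int_0^s\prod_{j=1}^q(u-x_j)_+^{\nu}\,du,
\qquad \nu=-\frac12-\frac{1-H}{q}.
\]
For a suitable $c_{H,q}>0$, one has $\E|Z^\ell_s-Z^\ell_r|^2=|s-r|^{2H}$, see
\cite{Tu}. This is \hyp2.

\begin{Cor}
If $F=Z$ and \hyp1, \hyp3 hold, then $X_t$ has a density for every
$t\in(0,T]$.
\end{Cor}

\begin{proof}
The process $DZ^\ell$ takes its values in the $\ell$th copy of $L^2(\R)$ in
$\HH$, which gives \hyp4. For \hyp5, fix a component and drop the index $\ell$.
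It is enough to show that $Y_t=0$ almost surely on
$\Omega_1=\{\int_0^tY\,dDZ=0\}$.

For $\eps\in(0,t)$, put
$w^\eps_s=\langle DZ_s,\mathbf 1_{[t-\eps,t]}\rangle$. Since $L_s$ is supported
in $(-\infty,s]^q$, this process vanishes on $[0,t-\eps]$. So
$\int_{t-\eps}^tY\,dw^\eps=0$ almost surely on $\Omega_1$, where
\eqref{eq:young} therefore gives
\begin{equation}\label{eq:loc}
|Y_t|\,|w^\eps_t|\le C\|Y\|_\gamma\|DZ\|_\theta\;\eps^{\gamma+\theta+1/2}.
\end{equation}
On the other hand,
\[
w^\eps_t=\frac{q\,c_{H,q}}{\nu+1}\,I_{q-1}\Big(x\mapsto
\int_{t-\eps}^t(u-t+\eps)^{\nu+1}\prod_{j=1}^{q-1}(u-x_j)_+^\nu\,du\Big).
\]
Let $\zeta$ be this expression for $t=\eps=1$. By translation invariance and
scaling of white noise, $w^\eps_t$ has the law of
$\eps^{2+q\nu+(q-1)/2}\zeta=\eps^{H+1/2}\zeta$. If $q=1$, then $\zeta$ is a
positive constant. Otherwise it is a non-zero multiple integral, and so has a
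density \cite{Sh}. In both cases $\P(\zeta=0)=0$. As $\gamma+\theta>H$, the
ratio $\eps^{\gamma+\theta+1/2}/|w^\eps_t|$ tends to $0$ in probability as
$\eps\to0$, and \eqref{eq:loc} gives the claim.
\end{proof}

\appendix
\section{Two counterexamples}

In both examples, $d=1$, $m=2$, $T=1$ and $x_0=0$. We fix
$\chi\in\mathcal C^\infty_b(\R)$ with $\chi(x)=x$ on $[-1,1]$.

\begin{Prop}\label{prop:atom}
Theorem \ref{thm:main} becomes false if \hyp4 is required only for $r=s$.
\end{Prop}

\begin{proof}
Take $q=1$, $b=-\chi$ and $\sigma=(\frac12,\frac12)$, so that \hyp1 and \hyp3
hold. Let $\HH=\R e\oplus L^2([0,1])$, with $\|e\|_\HH=1$. Put
\[
u(s)=s^{3/2}(1-s),\qquad \rho(s)=u(s)+\int_0^su(r)\,dr=s^{3/2}\kappa(s),
\]
where $\kappa(s)=1-\frac35s-\frac27s^2$ is positive on $[0,1]$. Define
\[
v_s(r)=\sqrt3\,\kappa(s)(s-r)_+,\qquad
f^1_s=\rho(s)e+v_s,\qquad f^2_s=\rho(s)e-v_s .
\]
These kernels are Lipschitz in $s$, so \hyp2 holds. Since
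$\|v_s\|_\HH=\rho(s)$, we have
$\langle DF^1_s,DF^2_s\rangle_\HH=\langle f^1_s,f^2_s\rangle_\HH=0$ for every
$s$. If $\int_0^tY^\ell_s\,df^\ell_s=0$, then projecting onto $L^2([0,1])$
gives
\[
\int_r^tY^\ell_s\,\big(\kappa(s)+\kappa'(s)(s-r)\big)\,ds=0
\]
for almost every $r\in[0,t]$, hence for every such $r$ by continuity. Dividing
by $t-r$ and letting $r\uparrow t$, we get $Y^\ell_t=0$. So \hyp5 holds.

The equation reads $X_s=-\int_0^s\chi(X_r)\,dr+\rho(s)I_1(e)$. On the event
$\{|I_1(e)|\le1\}$, its solution is $X_s=u(s)I_1(e)$. Since $u(1)=0$, we obtain
$\P(X_1=0)>0$.
\end{proof}

\begin{Prop}\label{prop:nonint}
For every $q\ge2$, there is an equation satisfying \hyp1--\hyp4 for which
$X_1\notin\D^{1,2}$.
\end{Prop}

\begin{proof}
Let $\He_q=\sqrt{q!}\,h_q$ be the monic Hermite polynomial, and let
$\eta_i=\He_q(\xi_i)=I_q(e_i^{\otimes q})$. Take $b=0$, $\sigma=(\chi,1)$ and
$F_s=(s\eta_1,s\eta_2)$. Hypotheses \hyp1--\hyp4 are immediate. On the event
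$\{\eta_1\ge1,\ |\eta_2|\le e^{-\eta_1}\}$, the solution is
$X_s=\eta_2(e^{\eta_1s}-1)/\eta_1$, which stays in $[-1,1]$. On this event,
$\Theta_1(s)=e^{\eta_1(1-s)}(X_s,1)$, and so, for $t=1$,
\[
\langle V^1,e_2\rangle_\HH=\He_q'(\xi_2)\,\frac{e^{\eta_1}-1}{\eta_1}.
\]
Because $\He_q$ has a simple real zero,
$\E[\He_q'(\xi_2)^2\,\mathbf 1_{\{|\eta_2|\le\delta\}}]\ge c\,\delta$ for
$\delta\in(0,1]$. Conditioning on $\xi_1$, we find
\[
\E\|V^1\|_\HH^2
\ge c\,\E\Big[\mathbf 1_{\{\eta_1\ge1\}}\frac{e^{\eta_1}}{\eta_1^2}\Big]
=\frac{c}{\sqrt{2\pi}}\int_{\{\He_q\ge1\}}
\frac{e^{\He_q(x)-x^2/2}}{\He_q(x)^2}\,dx=\infty,
\]
as $\He_q$ is monic of degree at least $2$. By Theorem \ref{thm:diff}(b),
$X_1\notin\D^{1,2}$.
\end{proof}

\end{document}
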